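\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{framed}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rk}{rk}

\title{Extended Formulations for Frame Matroids and Their Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the independence polytope of a matrix with at most two nonzero
entries per column has an extended formulation of polynomial size, with one
polynomial for all fields and all entries. More generally, for the frame
matroid and the lift matroid of a gain graph with $n$ vertices and $m$ edges,
the size is $O(|\Gamma|n^2m)$ over a finite group $\Gamma$ and
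$O(n^5m\log m)$ over any abelian group. Over arbitrary groups, exponential
size can be necessary. Over a fixed finite field, the size remains polynomial
when a bounded number of arbitrary rows is added to the matrix.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group, and let $G=(V,E)$ be a graph with $n$ vertices,
$m\ge2$ edges and no isolated vertex. Loops and parallel edges are allowed.
Every edge has two opposite orientations, which we call \emph{arcs}.
A \emph{gain graph} $(G,\gamma)$ assigns to each arc $a$ an element
$\gamma(a)\in\Gamma$, with inverse elements on opposite arcs.
The gain of a walk is the product of the gains of its arcs, in order.
A cycle is \emph{balanced} if its gain is the identity, and an edge set is
balanced if all its cycles are.

A gain graph defines two matroids on $E$ \cite{Zas}.
A set $I$ is independent in the \emph{frame matroid} $M(G,\gamma)$ if it has
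no balanced cycle and each of its components has at most one cycle.
It is independent in the \emph{lift matroid} $L(G,\gamma)$ if it has no
balanced cycle and at most one cycle altogether.
For the trivial group, both are the graphic matroid $M(G)$.
For the group of order two, they are the signed-graphic matroids and the
even-cycle matroids, respectively.
Dowling geometries are frame matroids over finite groups.
The column matroid of any matrix over a field $\F$ with at most two nonzero
entries per column, such as the matrix of a generalized network flow problem,
is a frame matroid over an abelian group.\footnote{%
Take $\Gamma=\F^\times\times\Z$. A column with nonzero entries $\alpha,\beta$
in rows $u,v$ becomes an arc from $u$ to $v$ of gain $(-\alpha/\beta,0)$.
A column with one nonzero entry becomes an unbalanced loop, and a zero column
becomes a balanced loop.}

For a matroid $M$ with rank function $\rk$, the \emph{independence polytope}
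$P(M)$ is the convex hull of the incidence vectors of the independent sets.
Write $x(F)=\sum_{e\in F}x_e$. By Edmonds \cite{Edm}, $P(M)$ is described by
$x\ge0$ and $x(F)\le\rk(F)$ for all $F\subseteq E$.
The rank function of a frame matroid is additive over the components of an
edge set, and hence
\begin{equation}\label{eq:poly}
P(M(G,\gamma))=\left\{x\in\R^E_{\ge0}\,\middle|\,
\begin{array}{ll}
x(F)\le|V(F)| & F\text{ connected},\\
x(F)\le|V(F)|-1 & F\text{ connected and balanced}
\end{array}\right\}.
\end{equation}
Here $F$ ranges over nonempty edge sets, and $V(F)$ is the set of ends of the
edges in $F$. Our aim is to replace this exponential system by a polynomial
one with additional variables.

An \emph{extended formulation} of a polytope $P$ is a system of linear
equations and inequalities whose solution set has $P$ as an affine image.
Its \emph{size} is the number of inequalities, and $\xc(P)$ denotes the
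minimum size. Wong \cite{Wong} and Martin \cite{Martin} gave formulations of
size $O(nm)$ for graphic matroids, and Pelleriti and Pokutta \cite{PP} recently
showed that this is optimal for complete graphs up to logarithmic factors.
Rothvo{\ss} \cite{Roth} proved by counting that some matroids need exponential
size. Polynomial bounds are known for sparsity matroids \cite{IKKKO}, count
matroids \cite{CKWW} and regular matroids \cite{AF}. For regular matroids,
Aprile \cite{Ap26} has lowered the bound to $O(\rk(E)|E|)$.

The result on regular matroids raises the question of which other proper
minor-closed classes of matroids over a finite field have formulations of
polynomial size; see the open problems in \cite{AF,AFHJW}.
Frame matroids are the basic case. According to the structure theory announced
by Geelen, Gerards and Whittle \cite{GGW}, the large highly connected members of
such a class over a prime field are low-rank perturbations of frame matroids or
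of their duals. To our knowledge, no polynomial bound was known even for
signed-graphic or even-cycle matroids. These are in general not regular, and
the inequalities in \eqref{eq:poly} are not determined by vertex sets, as they
are for count matroids.

We settle this case. For both $M(G,\gamma)$ and $L(G,\gamma)$ we obtain size
$O(|\Gamma|n^2m)$ when $\Gamma$ is finite (Theorem~\ref{thm:finite}) and
$O(n^5m\log m)$ when $\Gamma$ is abelian (Theorem~\ref{thm:abelian}).
We then treat \emph{lifts of bounded rank}, that is, matrices that have at most
two nonzero entries per column outside a fixed number of rows
(Theorem~\ref{thm:lift}). This gives a positive answer for the minor-closed
classes formed by these matroids and by their duals. Perturbations that also
contract additional columns are not covered. Finally, we show that some
restriction on the group is needed (Theorem~\ref{thm:lower}).

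The proofs use the randomized protocols of Faenza, Fiorini, Grappe and Tiwary
\cite{FFGT}. As in their protocol for spanning trees, and in that of Iwata,
Kamiyama, Katoh, Kijima and Okamoto \cite{IKKKO} for sparsity matroids, an
orientation of the independent set expresses a slack as a sum of local terms.
In those two cases the constant in the inequality is absorbed by lowering the
prescribed degree of a root. This cannot be done in a component with a cycle,
which has as many edges as vertices. Instead, we remove the constant by a
telescoping sum along a walk that ends in an unbalanced cycle. For the group of
order two, this step is related to the use of the double cover in compact
systems for odd-cycle inequalities \cite{Bar,Yan}.

\section{From protocols to extended formulations}

We recall the part of the framework of \cite{FFGT} that we need. Let
\[
P=\{x\in\R^E\mid x\ge0,\ Ax\le b,\ Dx=f\}
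\]
be a polytope with vertices $z_1,z_2,\dots$, and let $S_{ij}=b_i-A_iz_j$ be the
slack of the $i$-th row of $Ax\le b$ at $z_j$.
Alice is given $i$ and Bob is given $j$. They exchange messages, using private
randomness, and then Alice outputs a number that depends only on $i$ and on the
\emph{transcript}, the list of all messages.
The protocol \emph{computes $S$ in expectation} if the output is always
nonnegative and has expectation $S_{ij}$.

\begin{proposition}[\cite{FFGT,Yan}]\label{prop:protocol}
If a protocol with at most $N$ possible transcripts computes $S$ in
expectation, then $\xc(P)\le N+|E|$.
\end{proposition}

\begin{proof}
The probability of a transcript $\tau$ is a product $\alpha_\tau(i)\beta_\tau(j)$,
whose factors collect the probabilities of the messages of Alice and of Bob.
Let $U_{i\tau}$ be $\alpha_\tau(i)$ times the output, and let it be $0$ if
$\tau$ never occurs with input $i$. Then $U\ge0$ and
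$S_{ij}=\sum_\tau U_{i\tau}\beta_\tau(j)$. Consider the system
$Ax+Uy=b$, $Dx=f$, $x\ge0$, $y\ge0$. Every solution has $x\in P$, and
$(z_j,\beta(j))$ is a solution for every $j$.
\end{proof}

We also use some standard facts. Passing to a face does not increase $\xc$,
and $\xc$ is subadditive under intersections and Minkowski sums.
The base polytope of $M$ is a face of $P(M)$. Conversely, $P(M)$ consists of
the $x$ with $0\le x\le y$ for some $y$ in the base polytope.
The map $x\mapsto\mathbf 1-x$ takes the base polytope of $M$ to that of its
dual. So all our bounds hold for base polytopes and for dual matroids as well,
up to an additive term $2|E|$.

We write $[\mathcal A]$ for the number that is $1$ if the statement
$\mathcal A$ holds and $0$ otherwise.

\section{A protocol for gain graphs: when the group is finite}\label{sec:finite}

Bob holds an independent set $I$ of $M(G,\gamma)$.
Alice holds an inequality $x(F)\le|X|-\varepsilon$ from \eqref{eq:poly}, where
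$X=V(F)$ and $\varepsilon\in\{0,1\}$. The slack is
\[
|X|-\varepsilon-|I\cap F|.
\]
If $\varepsilon=1$, then $F$ is balanced, and Alice fixes a \emph{potential}
$\varphi\colon X\to\Gamma$ with
\begin{equation}\label{eq:potential}
\varphi(v)=\varphi(u)\gamma(a)
\quad\text{for every arc $a$ from $u$ to $v$ whose edge is in $F$.}
\end{equation}
To obtain one, define $\varphi$ along a spanning tree of $F$. The other edges
satisfy \eqref{eq:potential} because their fundamental cycles are balanced.

\begin{framed}
\noindent{\bf Protocol A}
\begin{description}
\item[Step 1:] Alice names a root $r\in X$.
\item[Step 2:] Bob orients $I$ so that all out-degrees are at most one.
He follows the arcs from $r$ until he reaches a vertex $z$ that has no outgoing
arc or has been visited before. This walk consists of a path $Q$ from $r$ to
$z$, possibly without arcs, followed in the second case by a cycle $C$ through
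$z$.

Bob draws $u\in V$ uniformly and sends $z$ and $u$. If an arc $a$ leaves $u$,
he sends $a$ and says whether it lies on $Q$, on $C$, or on neither. If it lies
on $C$, he also sends the gain $\psi$ of the part of $C$ from $z$ to $u$, which
is the identity when $u=z$.
\item[Step 3:] Alice sets $s=1$ if $u\in X$ and Bob has oriented no edge of $F$
away from $u$, and $s=0$ otherwise. If $\varepsilon=0$, she sets $w=w'=0$.
If $\varepsilon=1$, she uses the following rules, where $v$ is the head of $a$.
\begin{enumerate}
\item[(i)] If $a$ lies on $Q$, then $w=[u\in X]$ and $w'=[v\in X]$.
\item[(ii)] If $a$ lies on $C$, then
\begin{align*}
w&=[\,z,u\in X\text{ and }\varphi(u)=\varphi(z)\psi\,],\\
w'&=[\,z,v\in X\text{ and }\varphi(v)=\varphi(z)\psi\gamma(a)\,].
\end{align*}
\item[(iii)] If $u=z$ and no arc leaves $z$, then $w=[z\in X]$ and $w'=0$.
\item[(iv)] In all other cases, $w=w'=0$.
\end{enumerate}
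She outputs $n(s-w+w')$.
\end{description}
\end{framed}

There are $n^2$ choices for $r$ and $z$, and at most $n+2m(|\Gamma|+2)$ choices
for the rest of Bob's message. Since $n\le2m$, there are $O(|\Gamma|n^2m)$
transcripts. It remains to check that the protocol can be carried out with a
nonnegative output, and that the expected output is the slack.

\subsection{Feasibility}

Each component of $(V,I)$ has at most one cycle. In a tree component, Bob
directs all edges towards one vertex. In any other component, he orients the
cycle cyclically and directs the other edges towards it. All out-degrees are
then at most one. He fixes this orientation before drawing $u$.

\begin{lemma}\label{lem:nonneg}
In Step 3, $s-w+w'\ge0$.
\end{lemma}

\begin{proof}
It suffices to show that $w=1$ and $s=0$ imply $w'=1$.
From $w=1$ we get $\varepsilon=1$ and $u\in X$. Then $s=0$ means that the arc
$a$ exists and that its edge is in $F$. So we are in case (i) or (ii), and
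$v\in X$. This settles case (i). In case (ii), \eqref{eq:potential} gives
$\varphi(v)=\varphi(u)\gamma(a)=\varphi(z)\psi\gamma(a)$.
\end{proof}

\subsection{Correctness}

Write $s(u),w(u),w'(u)$ for the values obtained when Bob draws $u$.
The expected output is $\sum_{u\in V}(s(u)-w(u)+w'(u))$.
The edges of $I\cap F$ have distinct tails, all in $X$. Hence
\[
\sum_{u\in V}s(u)=|X|-|I\cap F|.
\]
This is the slack if $\varepsilon=0$. If $\varepsilon=1$, we need
\begin{equation}\label{eq:one}
\sum_{u\in V}(w(u)-w'(u))=1.
\end{equation}
The terms from case (i) telescope to $[r\in X]-[z\in X]=1-[z\in X]$.
If no arc leaves $z$, then case (iii) contributes $[z\in X]$.
Otherwise, the value $w'$ of each arc of $C$ but the last equals the value $w$
of the next arc. The first arc of $C$ has $w=[z\in X]$. The last one has
$w'=0$, because $w'=1$ would say that the gain of $C$ is the identity, whereas
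$I$ has no balanced cycle. So case (ii) contributes $[z\in X]$, and
\eqref{eq:one} follows.

The lift matroid needs no separate protocol.

\begin{lemma}\label{lem:lift}
Let $\Delta=\{x\in\R^E_{\ge0}\mid x(E)\le1\}$. For every gain graph,
\[
P(L(G,\gamma))=P(M(G,\gamma))\cap\bigl(P(M(G))+\Delta\bigr).
\]
\end{lemma}

\begin{proof}
An independent set of $L(G,\gamma)$ is independent in $M(G,\gamma)$, and it is a
forest with at most one further edge. This proves one inclusion.
For the other, let $x$ lie in the right-hand side, and let $\rk_G$ be the rank
function of $M(G)$. The rank of $F$ in $L(G,\gamma)$ is $\rk_G(F)$ if $F$ is
balanced, and $\rk_G(F)+1$ otherwise.
We have $x(F)\le\rk_G(F)+1$ for all $F$, since $x\in P(M(G))+\Delta$.
If $F$ is balanced, then its rank in $M(G,\gamma)$ is $\rk_G(F)$, so
$x(F)\le\rk_G(F)$.
\end{proof}

Protocol A for the trivial group gives $\xc(P(M(G)))=O(n^2m)$. Thus
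Proposition~\ref{prop:protocol} and Lemma~\ref{lem:lift} yield our first
theorem.

\begin{theorem}\label{thm:finite}
Let $(G,\gamma)$ be a gain graph with $n$ vertices and $m$ edges over a finite
group $\Gamma$. Then $P(M(G,\gamma))$ and $P(L(G,\gamma))$ have extended
formulations of size $O(|\Gamma|n^2m)$. \qed
\end{theorem}

\section{A protocol for gain graphs: when the group is abelian}

When $\Gamma$ is large or infinite, Bob cannot afford to send $\psi$.
Nor can he always pass to a small quotient, since $\Gamma$ may have large prime
order. We therefore map $\Gamma$ to the circle $\R/\Z$ and round. Rounding errors
accumulate along $C$, so Alice tests membership in an interval that grows at
every arc. The formulation is still exact.

We write $\Gamma$ additively and replace it by the subgroup generated by the
gains. A \emph{character} is a homomorphism $\chi\colon\Gamma\to\R/\Z$.
It \emph{detects} a directed cycle of gain $g$ if $\chi(g)\in[1/4,3/4]$.
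The players agree in advance on a list of $O(n\log m)$ characters such that
every unbalanced directed cycle is detected by one of them.
Lemma~\ref{lem:characters} provides such a list.

Let $N=5n$. For $c\in\Z/N\Z$ and $0\le i\le n$, define the interval
\[
J(c,i)=\{(c+\lambda)/N\bmod 1\mid 0\le\lambda\le i\}\subseteq\R/\Z.
\]
For an arc $a$, let $g_\chi(a)=\lfloor N\chi(\gamma(a))\rfloor$, where
$\chi(\gamma(a))$ is represented in $[0,1)$. Then
\begin{equation}\label{eq:grow}
J(c,i)+\chi(\gamma(a))\subseteq J(c+g_\chi(a),i+1)\qquad(0\le i<n).
\end{equation}

\begin{framed}
\noindent{\bf Protocol B}
\begin{description}
\item[Step 1:] As in Protocol A.
\item[Step 2:] As in Protocol A, with one change. If $C$ exists, Bob takes the
first character $\chi$ on the list that detects it. Let $a_1,\dots,a_p$ be the
arcs of $C$, starting from $z$. If $a=a_{i+1}$, then in place of $\psi$ he sends
the position of $\chi$ on the list, the number $i$, and
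\[
c=g_\chi(a_1)+\dots+g_\chi(a_i)\bmod N.
\]
\item[Step 3:] As in Protocol A, with rule (ii) replaced by
\begin{align*}
w&=[\,z,u\in X\text{ and }\chi(\varphi(u)-\varphi(z))\in J(c,i)\,],\\
w'&=[\,z,v\in X\text{ and }\chi(\varphi(v)-\varphi(z))\in J(c+g_\chi(a),i+1)\,].
\end{align*}
\end{description}
\end{framed}

The triple $(\chi,i,c)$ takes $O(n^3\log m)$ values, so there are
$O(n^5m\log m)$ transcripts.

\subsection{Feasibility}

\begin{lemma}\label{lem:characters}
There is a list of $O(n\log m)$ characters such that every unbalanced directed
cycle of $G$ is detected by one of them.
\end{lemma}

\begin{proof}
As $\Gamma$ is finitely generated, it is a direct sum of finitely many cyclic
groups. Define a random character $\chi$ by choosing the images of their
generators independently: uniformly in $\R/\Z$ for a generator of infinite
order, and uniformly in $(\frac1d\Z)/\Z$ for one of order $d$.

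Let $g\in\Gamma$ be nonzero. Then $\chi(g)$ is a sum of independent variables,
each uniform on a closed subgroup of $\R/\Z$, and at least one of these
subgroups is nontrivial. So $\chi(g)$ is uniform on $\R/\Z$ or on
$(\frac1d\Z)/\Z$ for some $d\ge2$. It lies in $[1/4,3/4]$ with probability $1/2$
in the first case, and with probability at least $\lfloor d/2\rfloor/d\ge1/3$ in
the second.

There are at most $(2m+1)^n$ directed cycles. The probability that $h$
independent characters all miss some unbalanced one is therefore at most
$(2m+1)^n(2/3)^h$. This is less than $1$ for some $h=O(n\log m)$.
\end{proof}

The output is nonnegative. Only case (ii) in the proof of
Lemma~\ref{lem:nonneg} changes. There, $w=1$ and $s=0$ give $v\in X$ and
\[
\chi(\varphi(v)-\varphi(z))=\chi(\varphi(u)-\varphi(z))+\chi(\gamma(a))
\in J(c,i)+\chi(\gamma(a)),
\]
so $w'=1$ by \eqref{eq:grow}.

\subsection{Correctness}

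We must show that the arcs of $C$ still contribute $[z\in X]$ to
\eqref{eq:one}. The value $w'$ of $a_i$ is the value $w$ of $a_{i+1}$ for
$1\le i<p$, so the sum telescopes. The arc $a_1$ has $w=[z\in X]$, since
$J(0,0)=\{0\}$.

The arc $a_p$ has $w'=[z\in X\text{ and }0\in J]$, where
$J=J(\sum_{j=1}^p g_\chi(a_j),p)$. Let $g$ be the gain of $C$.
Applying \eqref{eq:grow} $p$ times shows that $\chi(g)\in J$.
The interval $J$ has length $p/N\le1/5$, while $\chi(g)$ is at distance at
least $1/4$ from $0$. Hence $0\notin J$ and $w'=0$, as required.

The rest of the computation in Section~\ref{sec:finite} is unchanged, and we
obtain the following bound, in which the implied constant is absolute.

\begin{theorem}\label{thm:abelian}
Let $(G,\gamma)$ be a gain graph with $n$ vertices and $m$ edges over an abelian
group. Then $P(M(G,\gamma))$ and $P(L(G,\gamma))$ have extended formulations of
size $O(n^5m\log m)$. In particular, this bound holds for the column matroid of
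every $n\times m$ matrix, over any field, with at most two nonzero entries per
column. \qed
\end{theorem}

\section{A protocol for lifts of bounded rank}

Let $M$ be the column matroid of a matrix over $\F=\mathrm{GF}(q)$ with $m$
columns. Suppose that its row set is a disjoint union $V\cup T$, with
$|V|=n\ge1$ and $|T|=t$, and that every column has at most two nonzero entries
in $V$. We append all $n+t$ unit vectors as new columns. This is harmless,
because the old independence polytope is a face of the new one. The rank is now
$n+t$, and we work with the base polytope. Bob holds a base $B$, and Alice holds
a flat $F$. Let $L\subseteq\F^{V\cup T}$ be the span of $F$. The slack is
\begin{equation}\label{eq:slack}
\rk(F)-|B\cap F|=|B\setminus F|-\dim L^\perp.
\end{equation}
So we must remove $\dim L^\perp$ units from a sum of local terms. We use one
telescoping sum for each unit that is not accounted for directly.

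\paragraph{Alice's components.}
Join two rows of $V$ if some column in $F$ is nonzero in both.
The \emph{components} are the vertex sets of the components of this graph; they
partition $V$. Call a component \emph{deficient} if it contains the support of a
nonzero vector of $L^\perp$.

Suppose that $y\in L^\perp$ vanishes on $T$. The nonzero entries in $V$ of a
column of $F$ lie in one component, so the restriction of $y$ to any component,
padded with zeros, is again in $L^\perp$. Moreover, if two rows are joined, then
$y$ vanishes in both or in neither. It follows that each deficient component $X$
supports a unique nonzero vector $y^X\in L^\perp$ up to scaling, that $y^X$ is
nonzero everywhere on $X$, and that these vectors form a basis of
$\{y\in L^\perp\mid y|_T=0\}$.

\paragraph{Bob's segments.}
Bob chooses $n$ columns of $B$ whose restrictions to $V$ are independent.
A nonzero term in the expansion of their determinant lets him index them as
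$b_v$, $v\in V$, with $b_v(v)\ne0$. He scales them so that $b_v(v)=1$.
If $b_v$ is nonzero in a second row of $V$, we call this row the
\emph{successor} of $v$. This takes the place of the orientation in
Protocol~A. Let $B'$ be the set of the other $t$ columns of $B$.

For $R\subseteq V$, let $W$ consist of $R$ and all rows reached from $R$ by
repeatedly taking successors. Let $K(R)$ consist of $R$ and those rows that are
the successor of at least two rows of $W$.
For $u\in K(R)$, the \emph{$R$-segment} of $u$ is the sequence
$v_0=u,v_1,\dots,v_{p-1}$ obtained by taking successors for as long as the next
one exists and lies outside $K(R)$. Its \emph{partial sums} are
\[
c_0=0,\qquad c_{i+1}=c_i+\alpha_ib_{v_i}\quad(0\le i<p),
\]
where $\alpha_0=1$ and $\alpha_{i+1}=-\alpha_ib_{v_i}(v_{i+1})$ for $i+1<p$.
We call $c_p$ the \emph{total} of the segment.

Let $R_0$ be the set of rows of $V$ in which some column of $B'$ is nonzero, and
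let $K_0=K(R_0)$. Let $\mathcal C$ consist of the columns in $B'$ and the totals
of the $R_0$-segments.

\begin{framed}
\noindent{\bf Protocol C}
\begin{description}
\item[Step 1:] Alice draws $r\in V$ uniformly and sends it. Let $X$ be the
component of $r$.
\item[Step 2:] Bob sends the vectors in $B'$. He draws $v\in V$ uniformly and
sends $v$ and the vector $b_v$. For each of $R=R_0$ and $R=\{r\}$, he sends the
rows $u\in K(R)$ with the totals of their $R$-segments, and says whether $v$
lies on one of these segments. If it does, say $v=v_i$, he sends the first row
of that segment, the vectors $c_i$ and $c_{i+1}$, and the bit $[i+1<p]$.
\item[Step 3:] Alice \emph{selects} segments as follows.
\begin{enumerate}
\item[(i)] If $X$ meets $K_0$, she selects all $R_0$-segments that start in $X$
and whose totals are not in $L$.
\item[(ii)] If $X$ misses $K_0$ and is deficient, she selects one
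$\{r\}$-segment that starts in $X$ and whose total is not in $L$, by a rule that
does not depend on $v$.
\item[(iii)] Otherwise she selects none.
\end{enumerate}
She sets $s=[v\in X\text{ and }b_v\notin L]$. If $v=v_i$ lies on a selected
segment, she sets
\begin{align*}
w&=[\,v_i\in X\text{ and }c_i\in L\,],\\
w'&=[\,i+1<p,\ v_{i+1}\in X\text{ and }c_{i+1}\in L\,],
\end{align*}
and otherwise $w=w'=0$. Let $d$ be the dimension of the projection of $L^\perp$
to $\F^{K_0\cup T}$. She outputs
\[
|\mathcal C\setminus L|-d+\frac{n^2}{|X|}\,(s-w+w').
\]
\end{description}
\end{framed}

By Lemma~\ref{lem:segments} below, $|K_0|\le4t$ and $|K(\{r\})|\le2$.
A transcript therefore mentions at most $4t+4$ rows of $V$: those in these two
sets, $v$, and the successor of $v$. It contains $O(t+1)$ vectors, all supported
on these rows and on $T$. So there are $q^{O((t+1)^2)}n^{4t+4}$ transcripts.

\subsection{Feasibility}

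We write $\mathbf e_u$ for the unit vector of row $u$.

\begin{lemma}\label{lem:segments}
Let $R\subseteq V$ and $K=K(R)$.
\begin{enumerate}
\item[(a)] We have $|K|\le2|R|$. The $R$-segments are pairwise disjoint, and
none of them repeats a row.
\item[(b)] On the segment of $u$, we have
$c_i|_V=\mathbf e_u-\alpha_i\mathbf e_{v_i}$ for $i<p$. Moreover, $c_p|_V$ is
$\mathbf e_u$ or has the form $\mathbf e_u-\alpha\mathbf e_z$ with $z\in K$.
\item[(c)] The restrictions of the totals to $K$ form a basis of $\F^K$.
Also, $\mathcal C$ is a basis of $\F^{K_0\cup T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every row of $W\setminus R$ has a predecessor in $W$, every row of
$K\setminus R$ has at least two, and every row has at most one successor. Hence
$|W\setminus R|+|K\setminus R|\le|W|$, that is, $|K\setminus R|\le|R|$.
A row of $W\setminus K$ has exactly one predecessor in $W$. So from any row of a
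segment we can trace the segment backwards in a unique way until we reach $K$.
This determines the segment and the position of the row on it.

(b) We have $b_{v_i}|_V=\mathbf e_{v_i}+b_{v_i}(z)\mathbf e_z$ if $v_i$ has a
successor $z$, and $b_{v_i}|_V=\mathbf e_{v_i}$ otherwise. The claims follow by
induction on $i$.

(c) The totals are nontrivial combinations of disjoint sets of the vectors
$b_v$. Since the $b_v|_V$ are independent, so are the restrictions of the totals
to $V$. There are $|K|$ of them, and by (b) they are supported on $K$.
Similarly, the $|K_0|+t$ vectors in $\mathcal C$ are independent because $B$
is, and they are supported on $K_0\cup T$.
\end{proof}

\begin{lemma}
In case (ii) of Step 3, a suitable segment exists.
\end{lemma}

\begin{proof}
Let $y=y^X$, so that $y|_T=0$ and $y(r)\ne0$. Let $c$ be the total of the
$\{r\}$-segment of $r$. If $c\notin L$, this segment is suitable.
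Otherwise $y\cdot c=0$. By Lemma~\ref{lem:segments}(c), $c|_V$ is nonzero, so it
is not a multiple of $\mathbf e_r$. By parts (a) and (b),
$c|_V=\mathbf e_r-\alpha\mathbf e_z$, where $z\ne r$ and $K(\{r\})=\{r,z\}$.
Now $y\cdot c=0$ forces $y(z)\ne0$, so $z\in X$.
By part (c), $y$ is not orthogonal to both totals. Hence the total of the
segment of $z$ is not in $L$, and this segment is suitable.
\end{proof}

\begin{lemma}
The output of Protocol C is nonnegative.
\end{lemma}

\begin{proof}
The vectors in $\mathcal C\cap L$ are independent and orthogonal to a
$d$-dimensional subspace of $\F^{K_0\cup T}$. Since $\mathcal C$ is a basis of
this space, $|\mathcal C\setminus L|\ge d$.

It remains to show that $w=1$ and $s=0$ imply $w'=1$. In this situation
$v=v_i$ lies in $X$ and on a selected segment, and both $c_i$ and $b_{v_i}$ are
in $L$. Thus $c_{i+1}\in L$. The total of a selected segment is not in $L$, so
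$i+1<p$. As $F$ is a flat, the column $b_{v_i}$ belongs to $F$. It joins $v_i$
to $v_{i+1}$, so $v_{i+1}\in X$. Hence $w'=1$.
\end{proof}

\subsection{Correctness}

Let $k_X$ be the number of selected segments when $r\in X$. It does not depend
on the choice of $r$ in $X$. For fixed $r$, the selected segments are disjoint
and do not depend on $v$. Along each of them the differences $w-w'$ telescope.
The first row has $w=1$, since it lies in $X$ and $c_0=0$, and the last row has
$w'=0$. Therefore
\[
\sum_{v\in V}(s-w+w')=|\{v\in X\mid b_v\notin L\}|-k_X.
\]
Each pair $(r,v)$ has probability $1/n^2$, and $|X|$ values of $r$ lead to the
component $X$. So the expected output is
\begin{equation}\label{eq:expected}
|\mathcal C\setminus L|-d+|\{v\in V\mid b_v\notin L\}|-\sum_Xk_X.
\end{equation}

Let $k$ be the number of $R_0$-segments whose totals are not in $L$, and let $h$
be the number of deficient components that miss $K_0$. Then
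\[
\sum_Xk_X=k+h\qquad\text{and}\qquad|\mathcal C\setminus L|=k+|B'\setminus F|.
\]
Thus \eqref{eq:expected} equals $|B\setminus F|-d-h$.
The kernel of the projection of $L^\perp$ to $\F^{K_0\cup T}$ has as a basis the
vectors $y^X$ of the deficient components that miss $K_0$. Hence
$d+h=\dim L^\perp$, and the expected output is the slack \eqref{eq:slack}.
By Proposition~\ref{prop:protocol}, we have proved the following.

\begin{theorem}\label{thm:lift}
Let $M$ be the column matroid of an $(n+t)\times m$ matrix over
$\mathrm{GF}(q)$ in which every column has at most two nonzero entries in the
first $n$ rows. Then $P(M)$ has an extended formulation of size
$q^{O((t+1)^2)}n^{4t+4}+O(m)$. \qed
\end{theorem}

For fixed $t$ the bound is polynomial in $q$, so it carries over to rational
matrices.

\begin{corollary}\label{cor:rational}
Fix $t$. Let $M$ be the column matroid of a rational matrix with at most two
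nonzero entries per column outside $t$ rows. Then $\xc(P(M))$ is bounded by a
polynomial in the encoding length of the matrix.
\end{corollary}

\begin{proof}
Scale the columns to be integral. All subdeterminants then have absolute value
at most $2^h$, where $h$ is polynomial in the encoding length. For each $p$ among
the first $h+1$ primes, let $M_p$ be the column matroid modulo $p$.
A set that is independent in some $M_p$ is independent in $M$. The converse
holds because a nonzero subdeterminant has at most $h$ prime divisors.
So $P(M)$ is the convex hull of the union of the polytopes $P(M_p)$, and
$\xc(P(M))\le\sum_p(\xc(P(M_p))+1)$ by Balas' theorem on unions of polytopes
\cite{Balas}. These primes are polynomially bounded in $h$, and
Theorem~\ref{thm:lift} applies to each $M_p$.
\end{proof}

\section{A lower bound: when the group is arbitrary}

We end by showing that Theorem~\ref{thm:abelian} does not extend to all groups.
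We use two known results.

The first is the counting bound behind the theorem of Rothvo{\ss} \cite{Roth}.
He shows that a $0/1$-polytope in $\R^m$ with an extended formulation of size
$R$ is determined by $O((m+R)^2)$ numbers of $O(m\log m+\log R)$ bits each.
The number of $0/1$-polytopes $P\subseteq\R^m$ with $\xc(P)\le R$ is thus at
most
\begin{equation}\label{eq:count}
2^{O((m+R)^2(m\log m+\log R))}.
\end{equation}

The second is Greendlinger's lemma \cite[Chapter V, Theorem 4.4]{LS}.
Consider a group presentation whose relators are cyclically reduced and form a
set closed under cyclic shifts and inverses. Suppose that every common prefix of
two distinct relators has less than one sixth of the length of each. Then every
nonempty reduced word that represents the identity contains more than half of
some relator as a subword.

Let $k\ge1$, and let $G$ be a cycle of length $7k$ in which every edge is
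doubled, so that $m=14k$. For $i\in\Z/7k\Z$, let $a_{i,0}$ and $a_{i,1}$ be the
two arcs from vertex $i$ to vertex $i+1$.
For a function $x\colon\Z/k\Z\to\{0,1\}$, let $C_x$ be the directed Hamiltonian
cycle with the arcs $a_{i,x(i\bmod k)}$. Let $w_x$ be the word formed by these
arcs, starting from vertex $0$. For a set $\mathcal S$ of such functions, let
\[
\Gamma_{\mathcal S}=\langle\,a_{i,0},a_{i,1}\ (i\in\Z/7k\Z)\mid
w_x\ (x\in\mathcal S)\,\rangle,
\]
and give each arc $a_{i,j}$ the corresponding generator as its gain. Prescribing
balanced cycles by a presentation in this way is a standard device; see DeVos,
Funk and Pivotto \cite{DFP}.

\begin{lemma}\label{lem:cancel}
The cycle $C_y$ is balanced over $\Gamma_{\mathcal S}$ if and only if
$y\in\mathcal S$.
\end{lemma}

\begin{proof}
If $y\in\mathcal S$, then $w_y$ is a relator. For the converse, close the set of
relators under cyclic shifts and inverses. Each letter determines its position
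on the cycle, and the words $w_x$ contain no inverse letters. If $x\ne y$, then
$C_x$ and $C_y$ differ somewhere in any $k$ consecutive positions. Hence the
cyclic words $w_x$ and $w_y$ have no common subword of length $k$.
It follows that a common prefix of two distinct relators has length less than
$k<7k/6$, so Greendlinger's lemma applies. For the same reason, if
$y\notin\mathcal S$, then the reduced word $w_y$ does not contain more than half
of any relator. So it does not represent the identity.
\end{proof}

In both the frame matroid and the lift matroid, the edge set of $C_y$ is
independent exactly when $C_y$ is unbalanced. By Lemma~\ref{lem:cancel}, the
$2^{2^k}$ choices of $\mathcal S$ give $2^{2^k}$ distinct independence polytopes
of either kind in $\R^m$. Suppose that all those of one kind have formulations
of size $R\le2^m$. Then \eqref{eq:count} gives
$2^{m/14}=O((m+R)^2m\log m)$, and so $R\ge2^{m/28-O(\log m)}$.

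\begin{theorem}\label{thm:lower}
For infinitely many $m$, there is a gain graph $(G,\gamma)$ with $m$ edges over
a finitely presented group such that every extended formulation of
$P(M(G,\gamma))$ has size $2^{\Omega(m)}$. The same statement holds for
$P(L(G,\gamma))$. \qed
\end{theorem}

\end{document}
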